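\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Infinitely many pre-images]{Three poles in the ball can require infinitely many pre-images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pluricomplex Green function, Lempert function, analytic disks, Hele-Shaw flow}
\subjclass[2020]{32U35, 32F45}

\begin{abstract}
Thomas found three poles in the unit ball for which the Lempert and Green functions differ, and asked whether boundedly many pre-images of the poles suffice to attain the Green function in Poletsky's formula. We show that, for an open set of triples, no finite number suffices, and that for some triples the infimum is not attained at all. For poles on a complex line we give a necessary and sufficient condition for the two functions to coincide. We also show that they can differ for two poles of equal weight in a convex domain.
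\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded domain $\Omega\subset\C^n$ and a set $S\subset\Omega$ of $N$ poles. The Green function $G_S$ is the largest negative plurisubharmonic function on $\Omega$ which is at most $\log\|\cdot-a\|+O(1)$ near each $a\in S$. Given a holomorphic disk $\varphi:\D\to\Omega$ with $\varphi(0)=p\notin S$, let $B_\varphi$ be the Blaschke product vanishing on $\varphi^{-1}(S)$, with multiplicities. Then $G_S\circ\varphi\le\log|B_\varphi|$, and Poletsky's formula \cite{Po}, \cite{LS} reads
\begin{equation}\label{pol}
G_S(p)=\inf\{\log|B_\varphi(0)|:\varphi(0)=p\}.
\end{equation}
We call $\varphi$ \emph{extremal at $p$} if it attains this infimum. A disk which attains it without counting multiplicities is also extremal in this sense.

Coman's Lempert function $\ell_S(p)$ is the infimum of $\sum\log|\zeta_j|$ over all disks with $\varphi(0)=p$ and all choices of one pre-image $\zeta_j$ for each pole. Let $\ell^k_S(p)$ be the same infimum over all choices of at most $k$ points of $\varphi^{-1}(S)$. Thus $G_S\le\ell_S^k$ and $\ell_S^N\le\ell_S$. If $\Omega$ is convex and $\ell^k_S(p)=G_S(p)$, Montel's theorem gives an extremal disk with $\deg B_\varphi\le k$.

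The equality $\ell_S=G_S$ holds for one pole in a convex domain \cite{Le}, for two poles in the ball \cite{Co}, \cite{EZ}, and for two poles in the bidisk \cite{KTZ} or polydisk \cite{Ko}. Coman conjectured it for all convex domains. It fails in the bidisk for two poles of different weights \cite{CW} and for four of equal weight \cite{TT}, \cite{NZ}. Thomas \cite{Th} showed that it fails for certain triples in $\B^2$. In his example four pre-images recover $G_S$ up to a bounded error \cite{MRST}. He asked whether the number of pre-images needed in \eqref{pol} is bounded, and in particular whether four suffice for three poles in the ball \cite[Question 4]{Th}. Multiply connected plane domains need infinitely many \cite{NZ}. We show that the ball does too.

\begin{theorem}\label{main}
Let $0<\lambda<1$ and $S_0=\{(z,0):z^3=\lambda^3\}\subset\B^2$.

{\rm(a)} For every triple $S\subset\B^2$ close enough to $S_0$, there are points $p$ at which every extremal disk passes infinitely many times through each pole. At these points $\ell_S^k(p)>G_S(p)$ for all $k$.

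{\rm(b)} For $S=S_0$ this happens on a nonempty open set of points $p$. At $p=(0,w)$, with $|w|$ close to $1$, there is no extremal disk at all.
\end{theorem}

For poles on a complex line we can say exactly when equality holds. We may assume $S\subset\D\times\{0\}$, and we identify $S$ with a subset of $\D$. Put $\rho(z)=-\frac12\log(1-|z|^2)$, so that $\B^2=\{\log|w|+\rho(z)<0\}$. For $t>0$, let $u_t$ be the largest subharmonic function on $\D$ with $u_t\le\rho$ and $u_t\le t\log|z-a|+O(1)$ near each $a\in S$. The sets $D_t=\{u_t<\rho\}$ form the Hele-Shaw flow in the hyperbolic plane with equal sources at the poles.

\begin{theorem}\label{line}
For a finite set $S\subset\D\times\{0\}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\ell_S=G_S$ on $\B^2$;
\item[(ii)] there is an extremal disk at every point of $\B^2\setminus S$;
\item[(iii)] for every $t>0$, all components of $D_t$ are simply connected.
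\end{enumerate}
These conditions hold for any number of poles on a real geodesic. They fail for the vertices of every regular polygon.
\end{theorem}

Any two points lie on a real geodesic, so this contains Coman's theorem. In other convex domains two poles already give a counterexample, and by Lempert's theorem this number is the smallest possible.

\begin{theorem}\label{two}
Let $E=\{|z|+|w|^2<1\}$ and $S=\{(\pm\lambda^2,0)\}$, with $0<\lambda<1$. There are points $p\in E$ such that $\ell_S^k(p)>G_S(p)$ for all $k$. In particular $\ell_S\ne G_S$.
\end{theorem}

The strongly convex domains $\{(|z|^2+\eps^2)^{1/2}+|w|^2<1\}$ increase to $E$ as $\eps\downarrow0$. Their Green functions decrease to that of $E$, and their Lempert functions majorize that of $E$. So they too are counterexamples when $\eps$ is small.

The link between Hele-Shaw flows and the homogeneous Monge--Amp\`ere equation is due to Ross and Witt Nystr\"om \cite{RW}. Working on $\mathbb P^1\times\D$ with specially chosen boundary data, they showed that multiply connected flow domains obstruct harmonic disks, and that this obstruction is stable. Parts (a) and (b) of the next proposition adapt their idea to the ball. Multiply connected quadrature domains with three nodes are known from \cite{Gu}.

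Let $H_t$ be the largest open set on which $u_t-t\sum_{a\in S}\log|z-a|$ is harmonic. Let $g_t$ be the sum of the negative Green functions of $H_t$ with poles at the points of $S$, extended by $0$. Put
\[
h_t=u_t-tg_t,\qquad R_t=e^{g_t-h_t},\qquad V_t(z,w)=\frac{\log|w|+u_t(z)}{1+t}.
\]

\begin{prop}\label{leaf}
We have $V_t\le G_S$. Let $z\in H_t\setminus S$, and let $H$ be the component of $H_t$ containing $z$.

{\rm(a)} If $|w|=R_t(z)$, then $(z,w)\in\B^2$ and $G_S(z,w)=V_t(z,w)=g_t(z)$. There is an extremal disk at $(z,w)$ whose first coordinate is a universal covering of $H$.

{\rm(b)} If moreover $H$ is not simply connected, every extremal disk at $(z,w)$ passes infinitely many times through each pole in $H$.

{\rm(c)} If $z\notin D_t$ and $R_t(z)<|w|<e^{-\rho(z)}$, there is no extremal disk at $(z,w)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{two}]
As in \cite{EZ}, we use the map $\Psi(z,w)=(z^2,w)$ from $\B^2$ onto $E$. Consider the flow for the square $S'=\{z^4=\lambda^4\}$. By Lemma \ref{polygon} below, there is $t$ such that $H_t$ contains the sides of the square and $0\notin\overline{H_t}$. Take $p=(z,w)$ as in Proposition \ref{leaf}(a).

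Since $u_t$ is even, $u_t(z)=\hat u(z^2)$ with $\hat u$ subharmonic. The function $\hat V=(\log|w|+\hat u)/(1+t)$ is a competitor for $G_S$ on $E$, and $G_S\circ\Psi\le G_{S'}$. Hence $G_S(\Psi(p))=\hat V(\Psi(p))=G_{S'}(p)$.

Let $\varphi$ be extremal at $\Psi(p)$. The maximum principle gives $\hat V\circ\varphi=\log|B_\varphi|$, so $\hat u\circ\varphi_1$ is harmonic off the zeros of $B_\varphi$. Now $\varphi_1$ is nonconstant, and $\hat u=-\frac12\log(1-|z|)$ near $0$, so $\varphi_1$ omits $0$. Therefore $\varphi$ lifts to an extremal disk at $p$ with the same Blaschke product. This product is infinite by Proposition \ref{leaf}(b).
\end{proof}

Sections 2 and 3 prove Proposition \ref{leaf} and Theorem \ref{line}. Sections 4 and 5 prove Theorem \ref{main}(b) and (a) respectively.

\medskip
{\bf Open Questions.}

1. For triples off a complex line, our proof of Theorem \ref{main}(a) gives a complex curve of points $p$. Is there an open set of them?

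2. Theorem \ref{line} says nothing about triples which span $\C^2$. Does $\ell_S=G_S$ hold for some of them?

\section{Extremal disks for poles on a line}

Write $f_t=\rho-u_t$ and $\phi_a(z)=(a-z)/(1-\bar az)$. By the standard theory of the obstacle problem (see \cite[Proposition 1.1]{RW}), $u_t$ is $C^1$ off $S$, and $S\subset D_t\subset H_t$. Since $\Delta\rho>0$, we have $H_t\subset\overline{D_t}$. Also $u_t$ is decreasing and concave in $t$, so it is continuous in $t$, locally uniformly off $S$.

For the single pole $0$, the function $u_t$ equals $t\log|z|+\text{const}$ on $\{|z|^2<t/(1+t)\}$ and $\rho$ elsewhere. Because $\rho\circ\phi_a-\rho$ is harmonic, the solution $u_t^a=\rho-f_t^a$ for the single pole $a$ is given by $f_t^a=f_t^0\circ\phi_a$. In general
\[
\frac1N\sum_{a\in S}u^a_{Nt}\le u_t\le\min_{a\in S}u_t^a .
\]
Hence $D_t\Subset\D$, and $D_t$ shrinks to $S$ as $t\to0$ and exhausts $\D$ as $t\to\infty$. By the maximum principle, each component of $D_t$, and so of $H_t$, contains a pole. Finally,
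\begin{equation}\label{cut}
z_0\notin\overline{D_t}\ \Longrightarrow\ z_0\notin\overline{D_s}\quad\text{for $s>t$ close to $t$}.
\end{equation}
To see this, use the competitor $u_t+(s-t)\chi\sum\log|\phi_a|$, where the smooth cutoff $\chi$ vanishes near $z_0$ and equals $1$ outside a compact subset of $\D\setminus\overline{D_t}$.

The functions $A=2\,\partial u_t/\partial z$ and $\sigma=A/(1+zA)$ are meromorphic on $H_t$. The equation $\sigma(z)=\bar z$ is equivalent to $\nabla f_t(z)=0$. It therefore holds on $H_t\setminus D_t$, and $\sigma$ extends continuously by $\bar z$ to $\partial H_t$.

\begin{lemma}\label{discrete}
The set $\{\sigma(z)=\bar z\}$, and hence $H_t\setminus D_t$, is discrete in $H_t$.
\end{lemma}

\begin{proof}
Suppose that the fixed points of $\iota=\bar\sigma$ accumulate at $z_0\in H_t$. Let $U$ be the component of $H_t\cap\iota^{-1}(H_t)$ containing $z_0$. The holomorphic map $\iota\circ\iota$ is then the identity on $U$. If $z_n\in U$ tend to $z\in H_t\cap\partial U$, then $\iota(z)\in\partial H_t$. So $z_n=\iota(\iota(z_n))$ tends to $\iota(z)$, which is absurd. Thus $U$ is a component of $H_t$ and contains a pole $a$. But $\iota(a)=1/\bar a\notin\D$.
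\end{proof}

\begin{proof}[Proof of Proposition \ref{leaf}]
The function $V_t$ is a competitor for $G_S$, so $V_t\le G_S$. The function $h_t$ is bounded and harmonic on $H_t$. Since $\rho-h_t\le f_t$, which vanishes on $\partial H_t$, we have $\rho\le h_t$. Hence $R_t<e^{-\rho}$ on $H_t$.

(a) Let $\pi:\D\to H$ be a universal covering with $\pi(0)=z$. By Myrberg's theorem, $g_t\circ\pi=\log|B|$, where $B$ is the Blaschke product with simple zeros on $\pi^{-1}(S)$. Choose $k$ holomorphic with $\Re k=h_t\circ\pi$ and $B(0)e^{-k(0)}=w$. The disk $(\pi,Be^{-k})$ lies in $\B^2$. It gives $G_S(z,w)\le g_t(z)=V_t(z,w)$, so it is extremal.

For (b) and (c), suppose that $w\neq0$, that $G_S(z,w)=V_t(z,w)$, and that $\varphi$ is extremal at $(z,w)$. The subharmonic function $V_t\circ\varphi-\log|B_\varphi|$ is nonpositive and vanishes at $0$. Therefore
\begin{equation}\label{rigid}
\log|\varphi_2|+u_t\circ\varphi_1=(1+t)\log|B_\varphi|.
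\end{equation}
So $u_t\circ\varphi_1$ is harmonic off the zeros of $B_\varphi$. As $\varphi_1$ is nonconstant, it is open, and $\varphi_1(\D)\subset H$.

The left side of \eqref{rigid} is the sum of the nonpositive functions $\log|\varphi_2|+\rho\circ\varphi_1$ and $-f_t\circ\varphi_1$. Both must have radial limit $0$ almost everywhere. The radial limits of a nonconstant bounded holomorphic function avoid a given polar set almost everywhere. By Lemma \ref{discrete} and Kellogg's theorem, almost all radial limits of $\varphi_1$ are thus regular boundary points of $H$. Consequently $(h_t-\rho)\circ\varphi_1=-(f_t+tg_t)\circ\varphi_1$ has radial limit $0$ almost everywhere.

The function $\log|\varphi_2/B_\varphi|+h_t\circ\varphi_1$ is subharmonic and bounded above, with radial limit $0$ almost everywhere. This gives the first of the inequalities
\[
\log|\varphi_2|+h_t\circ\varphi_1\le\log|B_\varphi|,\qquad g_t\circ\varphi_1\le\log|B_\varphi|.
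\]
The second is the Schwarz lemma. By \eqref{rigid}, both are equalities. In particular $|w|=R_t(z)$.

(b) Factor $B_\varphi=\prod B_a$ according to the poles $a\in H$, and let $g_H(\cdot,a)$ be the Green function of $H$. We have $g_H(\varphi_1,a)\le\log|B_a|$ for each $a$, with equality for the sum, hence for each term. If some $B_a$ is finite, $\varphi_1:\D\to H$ is proper. A multiple of any loop in $H$ then lifts to a loop in $\D$, so $H$ is simply connected.

(c) The function $G_S(z,\cdot)$ is negative, radial, and convex in $\log|w|$. The function $V_t(z,\cdot)$ is affine in $\log|w|$. It equals $G_S$ at $|w|=R_t(z)$, and it vanishes at $|w|=e^{-\rho(z)}$ because $z\notin D_t$. So $G_S=V_t$ between these radii. We have just seen that an extremal disk would force $|w|=R_t(z)$.
\end{proof}

\section{When the two functions coincide}

\begin{lemma}\label{polygon}
Let $S$ be the set of vertices of a regular hyperbolic $N$-gon centered at $0$, with $N\ge3$. There is $t_0$ such that $D_t$ contains the sides for all $t>t_0$, and $0\notin\overline{D_t}$ for $t$ close to $t_0$.
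\end{lemma}

\begin{proof}
Let $t_0$ be the time at which the hyperbolic disks $\{f_t^a>0\}$ around adjacent vertices touch. For $t>t_0$ these disks cover the sides. At time $t_0$ the open disks are disjoint, so $\rho-\sum f_{t_0}^a$ is a competitor for $u_{t_0}$, and $D_{t_0}$ is their union. Their radius is half a side, which is less than the distance from a vertex to $0$. Now apply \eqref{cut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
We saw in the Introduction that (i) implies (ii).

Suppose that (iii) fails. Then some $D_t$ contains the boundary of a closed Jordan domain $J\not\subset D_t$. By continuity in time, there is a largest $s\ge t$ such that $J\not\subset D_s$. Letting $s'\downarrow s$ in $u_{s'}$ shows that $J\subset H_s$. So $H_s\setminus D_s\ne\emptyset$, and (ii) fails by Proposition \ref{leaf}(c).

Assume (iii). Then $H_t=D_t$ by Lemma \ref{discrete}. We have $D_t=\bigcup_{s<t}D_s$, and the interior of $\bigcap_{s>t}D_s$ lies in $H_t=D_t$. By Carath\'eodory's kernel theorem, $g_t(z)$ and hence $R_t(z)$ are continuous in $t$ for each $z\notin S$. For small $t$, $R_t(z)=e^{-\rho(z)}$. As $t\to\infty$, $R_t(z)\to0$, because $h_t\ge\min_{\partial H_t}\rho$.

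So each $(z,w)\in\B^2$ with $z\notin S$ and $w\ne0$ satisfies $|w|=R_t(z)$ for some $t$, and then $z\in H_t$. Proposition \ref{leaf}(a) gives an extremal disk meeting each pole at most once. If $w=0$, the horizontal disk is extremal, as the competitor $\sum\log|\phi_a(z)|$ shows. If $z\in S$, the vertical disk is extremal, as the competitor $\log|w|+\rho(z)$ shows. Since $\ell_S\le\ell_{S'}$ for every nonempty $S'\subset S$ \cite{NP}, (i) follows.

Now let $S\subset(-1,1)$. Let $\iota$ be the reflection in a hyperbolic geodesic disjoint from $(-1,1)$, and let $P$ be the side of that geodesic not containing $(-1,1)$. Replacing $u_t$ on $P$ by $\max(u_t,\rho-f_t\circ\iota)$ gives a competitor, so $f_t\le f_t\circ\iota$ on $P$. Thus $f_t$ is nondecreasing as one moves towards $(-1,1)$ along a perpendicular geodesic. Each component of $D_t$ therefore deformation retracts onto an interval, and (iii) holds. For regular polygons, (iii) fails by Lemma \ref{polygon}.
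\end{proof}

\section{The equilateral triangle}

Let $S=S_0$, let $t_0$ be as in Lemma \ref{polygon}, and put $t_1=\sup\{t:0\notin\overline{D_t}\}>t_0$. By \eqref{cut} and continuity, $0\in\overline{D_{t_1}}\setminus D_{t_1}$.

\begin{lemma}\label{annulus}
For $t_0<t<t_1$, $H_t=D_t$ is an annulus around $0$. It is bounded by two disjoint real-analytic Jordan curves, which depend in a $C^1$ way on $t$. Moreover $0\in H_{t_1}$.
\end{lemma}

\begin{proof}
Let $t_0<t\le t_1$. The set $H=H_t$ is connected, since it contains the sides of the triangle. We first find an algebraic equation for $\partial H$, in the manner of \cite{AS}.

The functions $\Lambda=zA$ and $A^3+z^3(1+\Lambda)^3$ are invariant under rotation by $2\pi/3$. They are real on the real axis and on $\partial H$. At $\lambda$, the first has a simple pole and the second has a pole of order at most $3$. Subtract from the second a real polynomial in $\Lambda$ of degree at most $3$ so as to remove its poles. The result is holomorphic on $H$ and real on $\partial H$, hence constant. Dividing by $(1+\Lambda)^3=(1-z\sigma)^{-3}$, we get
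\[
F(z,\sigma(z))=0,\qquad\text{where } F(z,\sigma)=z^3+\sigma^3-Q(z\sigma)
\]
and $Q$ is a real polynomial of degree at most $3$. Thus $\partial H\subset\Gamma=\{F(z,\bar z)=0\}$. The nonzero polynomial $P(x)=F(x,x)=2x^3-Q(x^2)$ has degree at most $6$.

Assume $0\notin H$. Let $(\alpha_1,\alpha_2)$ be the component of $H\cap\mathbb R$ which meets the side opposite to $\lambda$, and let $(\alpha_3,\alpha_4)$ be the one containing $\lambda$. Then $\alpha_2\le0\le\alpha_3$ and $P(\alpha_i)=0$. Let $x_*$ maximize $f_t$ on $(\alpha_1,\alpha_2)$. Then $f_t(x_*)>0$, $\sigma(x_*)=x_*$, and
\[
0\ge f_t''(x_*)=\frac{1-\sigma'(x_*)}{(1-x_*^2)^2}.
\]
At $(x_*,x_*)$ we have $F_z=F_\sigma$ and $F_z+\sigma'F_\sigma=0$. As $\sigma'(x_*)\ge1$, both derivatives vanish, and $x_*$ is a multiple zero of $P$.

Suppose $0\in\partial H$, so that $Q(0)=0$. If $Q'(0)=0$, the points $\alpha_1,x_*,0,\alpha_4$ give $P$ seven zeros, which is impossible. Otherwise $0$ is isolated in $\Gamma$, so $H$ contains a punctured neighborhood of $0$, and then $0\in H$. Hence $0\notin\overline H$. This excludes $t=t_1$, and proves that $0\in H_{t_1}$.

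For $t<t_1$, the zeros of $P$ are therefore exactly the four simple zeros $\alpha_i$ and the double zero $x_*$. The angular derivative of $F(z,\bar z)$ vanishes only on the three lines of symmetry. So $\Gamma$ is a nonsingular curve except at the rotations of $x_*$, which lie in $H$. Near a point of $\partial H$, exactly one side of $\Gamma$ lies in $H$, because a $C^1$ function which is harmonic on both sides of an arc is harmonic across it. Thus $\partial H$ consists of disjoint analytic Jordan curves.

On each of these curves, a point where $|z|$ is maximal lies on a line of symmetry, so it is a rotation of some $\alpha_i$. The outer curve and the boundary of the hole containing $0$ already account for all such points. Hence $H$ is an annulus. A zero of $f_t$ in $H$ would be a nonsingular point of $\Gamma$. By the implicit function theorem, $\sigma=\bar z$ would hold on a nearby arc of $\Gamma$, contrary to Lemma \ref{discrete}. So $H=D_t$.

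The coefficients of $Q$ are smooth functions of finitely many Laurent coefficients of $A$ at $\lambda$. So $Q$, the two boundary curves, and $g_t$ vary continuously with $t$. The maximum principle gives $u_s\le u_t+(s-t)g_t$ on $H_t$ for all $s$, and it follows that $\partial_tu_t=g_t$ there. Hence $Q$ and the two curves are $C^1$ in $t$.
\end{proof}

Let $\nu$ be the outer normal of $H_t$, and let $\omega$ be the harmonic measure of its inner boundary. Differentiating $\partial_\nu f_t=0$ along the moving boundary shows that its normal velocity is $v=\partial_\nu g_t/\Delta\rho>0$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $t_0<t'<t''<t_1$. On $H_{t'}\setminus S$ we have $g_{t''}<g_{t'}$ and $h_{t''}\ge h_{t'}$ by the maximum principle. So the open set
\[
\{(z,w):z\in H_{t'}\setminus S,\ R_{t''}(z)<|w|<R_{t'}(z)\}
\]
is nonempty. Each of its points satisfies $|w|=R_t(z)$ for some $t\in(t',t'')$, and Proposition \ref{leaf}(b) applies. Since $0\in H_{t_1}\setminus D_{t_1}$, Proposition \ref{leaf}(c) gives the second assertion.
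\end{proof}

For $t_0<t<t_1$ there are a real number $\Theta(t)$ and a holomorphic function $k$ on $H_t$ such that
\begin{equation}\label{theta}
g_t-h_t=\log|z^3-\lambda^3|+\Theta(t)\log|z|+\Re k .
\end{equation}

\begin{lemma}\label{twist}
There is $t\in(t_0,t_1)$ such that $\Theta(t)$ is rational and
\[
\tau(t):=\int_{\partial H_t}\frac{(\partial_\nu g_t)^2}{\Delta\rho}\,\partial_\nu\omega\,ds\ne0 .
\]
\end{lemma}

\begin{proof}
The harmonic function $g_t-h_t-\log|z^3-\lambda^3|$ has boundary values $-\rho-\log|z^3-\lambda^3|$. Its derivative in $t$ therefore has boundary values $v\,\partial_\nu(h_t-g_t-\rho)=-(1+t)v\,\partial_\nu g_t$. Green's formula gives $2\pi\Theta'=(1+t)\tau$. It remains to show that $\Theta$ is not constant.

Let $J_t$ be the closed hole of $H_t$. Taking the flux of $g_t-h_t=(1+t)g_t-u_t$ across $\partial J_t$, we find
\[
\Theta(t)=-(1+t)\sum_{a\in S}\omega(a)-\frac1{2\pi}\int_{J_t}\Delta\rho<0 .
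\]
As $t\uparrow t_1$, the sets $J_t$ decrease to a connected subset of $\D\setminus D_{t_1}$ containing $0$. By Lemmas \ref{discrete} and \ref{annulus}, this subset is $\{0\}$. So $\Theta(t)\to0$.
\end{proof}

\section{Triples in general position}

We now prove Theorem \ref{main}(a). For $t$ as in Lemma \ref{twist}, the hypersurface $|w|=R_t(z)$ is filled by a one-parameter family of closed annuli. We show that one of them survives when the poles move, as a stationary curve analogous to Lempert's stationary disks \cite{Le}. We then use a barrier to trap the extremal disks inside it.

Fix this $t$ and omit it from $g,h,f,\tau$. Write $\Theta=m/q$ in lowest terms, with $q\ge1$, and put $b=1/(1+t)$. Let $M=\{x:x^q\in H_t\}$ and $X=\{x:x^{3q}=\lambda^3\}$. We regard $\rho,g,h,k$ as functions of $x$, so that $g$ is the Green function of the annulus $M$ with poles on $X$. From now on $g,h,k$ denote the harmonic or holomorphic continuations to the closure of a thin neighborhood $M^+$ of $\overline M$, and $f=\rho-h-tg$. Then $f>0$ off $\partial M$, and $f\asymp\operatorname{dist}(\cdot,\partial M)^2$ near $\partial M$. Put
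\[
(z,w)=\Pi(x,y)=\bigl(x^q,\ (x^{3q}-\lambda^3)\,x^me^{k+y}\bigr).
\]
By \eqref{theta}, $\log|w|=g-h+\Re y$. Hence
\[
\log|w|+\rho=\Re y-\Phi(x),\qquad\Phi=h-g-\rho=-f-g/b .
\]
The function $\Phi$ is positive in $M$ and zero on $\partial M$, where $\partial_\nu\Phi=-\partial_\nu g/b<0$.

For $S$ near $S_0$, Lagrange interpolation in $z$ gives a polynomial map $T_S$, close to the identity on $2\B^2$, with $T_S(S_0)=S$. It is enough to study the fixed poles $S_0$ in the domain $\Omega_S=T_S^{-1}(\B^2)\cap2\B^2$. Let $G^S$ be the corresponding Green function, and let $G=G^{S_0}$. Put $r_S=(\log|w|+\rho)\circ T_S\circ\Pi$.

\medskip\noindent{\it Step 1. A variational problem.}
Let $\A_\kappa=\{\kappa<|\zeta|<1\}$, and let $x_0:\A_{\kappa_0}\to M$ be a conformal map taking the outer circle to the outer boundary. Our unknowns are a number $\kappa$, holomorphic functions $x,y$ on $\A_\kappa$, and a real function $\mu$ on $\partial\A_\kappa$. All boundary values lie in the Sobolev space $W^{2,2}$, and $(\kappa,x,y,\mu)$ is close to $(\kappa_0,x_0,i\theta,b)$ for some real $\theta$.

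To work in a fixed Hilbert space, we parametrize the circles by angle, and expand $x$ and $y$ in the functions $\zeta^n$ ($n\ge0$) and $(\zeta/\kappa)^n$ ($n<0$). Boundary values then depend smoothly on $\kappa$ and the coefficients. The map $x$ is univalent, and the points $\zeta_j$ of $x^{-1}(X)$ also vary smoothly. Define
\[
L_S=\frac1{\log\kappa}\Bigl(\sum_j\log|\zeta_j|+\frac1{2\pi i}\oint_{\partial\A_\kappa}\mu\,r_S(x,y)\,\frac{d\zeta}\zeta\Bigr).
\]
Gradients and orthogonality refer to the unweighted $\ell^2$ and $L^2$ products. The gradient of $L_S$ is a smooth map into the same $W^{2,2}$ space, and it depends smoothly on $S$.

We write out the equations of a critical point. Varying $\mu$ gives $r_S(x,y)=0$ on $\partial\A_\kappa$. Put $\xi=2\mu\,\partial_xr_S$ and $\beta=2\mu\,\partial_yr_S$. We have $\delta\zeta_j=-\delta x(\zeta_j)/x'(\zeta_j)$. So varying $x$ and $y$ shows that $\beta$ extends holomorphically to $\A_\kappa$, and that $\xi$ extends with simple poles at the $\zeta_j$, where $\xi\,dx$ has residue $1$.

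The form $\alpha=\xi\,dx+\beta\,dy$ has zero real part along the boundary. Thus $\alpha=2\partial\tilde g+c_0\,d\zeta/\zeta$, where $c_0$ is real and $\tilde g$ is the Green function of $\A_\kappa$ with poles $\zeta_j$.

Varying $\kappa$ changes $(x,y)$ by a holomorphic variation, which contributes nothing, plus $\zeta(x',y')/\kappa$ on the inner circle. The mean of $|\zeta|\,\partial_{|\zeta|}\tilde g$ on that circle is $-\sum\log|\zeta_j|/\log\kappa$. We obtain $\partial_\kappa L_S=-c_0/(\kappa\log\kappa)$. The last equation is therefore
\begin{equation}\label{stat}
\xi\,dx+\beta\,dy=2\partial\tilde g .
\end{equation}
For $S=S_0$, each point $(\kappa_0,x_0,i\theta,b)$ satisfies all these equations, with $\beta=b$ and $\xi=-2b\Phi_x=2g_x$ on the boundary.

\medskip\noindent{\it Step 2. The Hessian at these points.}
It is a Fredholm operator of index $0$. Indeed, it is block triangular modulo compact operators:
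\begin{itemize}
\item The $y$-equation involves only $\delta\mu$, through Szeg\H o projections on the two circles.
\item The $x$-equation involves $\delta\mu$ and $\delta x$. It acts on $\delta x$ by Toeplitz operators whose symbols are nonzero real multiples of $\Phi_{x\bar x}=-\rho_{x\bar x}$, plus compact Hankel operators.
\item The $\mu$-equation acts on $\delta y$ by taking the real part on the boundary.
\end{itemize}
Each of the three diagonal blocks has index $0$.

We claim that the kernel is spanned by $\delta x=i\zeta x_0'$ and $\delta y=i$. These directions belong to it by symmetry. Conversely, for an element of the kernel the $y$-equation says that the real function $\delta\mu$ extends holomorphically. So it is a constant $\delta b$. When $\mu$ is a constant $b'$, $L_{S_0}$ depends only on $b'$ and $M'=x(\A_\kappa)$:
\[
L_{S_0}=\sum_{a\in X}\omega(a)-\frac{b'}{2\pi}\int_{\partial M'}\Phi\,\partial_\nu\omega\,ds .
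\]
Here $\omega$ is the harmonic measure of the inner boundary of $M'$.

Let $Y$ be the sum of the Green function of $M'$ with poles on $X$ and of $b'(\Phi-\tilde\Phi)$, where $\tilde\Phi$ is the harmonic extension of $\Phi|_{\partial M'}$. If $\partial M'$ moves with normal velocity $v$, Hadamard's formula gives
\[
-2\pi\,\delta L_{S_0}=\int\bigl(v\,\partial_\nu Y+\delta b\,\Phi\bigr)\,\partial_\nu\omega\,ds .
\]
At $(M,b)$ we have $Y=-bf$, whose gradient vanishes on $\partial M$. Hence the variation of $\partial_\nu Y$ there is $-bv\Delta\rho+\delta b\,\partial_\nu\Phi$, and the Hessian is $-1/(2\pi)$ times
\[
\int_{\partial M}\bigl(-b\,v_1v_2\,\Delta\rho+(v_1\,\delta b_2+v_2\,\delta b_1)\,\partial_\nu\Phi\bigr)\,\partial_\nu\omega\,ds .
\]
This formula, derived for smooth variations, extends to all variations by density.

Write the variation of $x$ at fixed $\zeta$ as $\zeta x_0'\,e$, with $e$ holomorphic. Then $v=|\zeta x_0'|\Re e$ on the outer circle, and $v=-|\zeta x_0'|(\Re e+\delta\kappa/\kappa_0)$ on the inner one. So every smooth $v$ occurs, and $v=0$ only if $\delta\kappa=0$ and $e$ is an imaginary constant.

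For an element of the kernel we get $bv\Delta\rho=\delta b\,\partial_\nu\Phi$ and $\int v\,\partial_\nu\Phi\,\partial_\nu\omega\,ds=0$. Together these give $\tau\,\delta b=0$, so $\delta b=0$ and $v=0$. The $\mu$-equation then gives $\Re\delta y=0$. This proves the claim.

\medskip\noindent{\it Step 3. Persistence of an annulus.}
The Hessian is symmetric and has index $0$, so it is invertible on the orthogonal complement $\mathcal E$ of its kernel. By the implicit function theorem, for $S$ near $S_0$ and each $\theta\in\mathbb R/2\pi\mathbb Z$, the restriction of $L_S$ to $(\kappa_0,x_0,i\theta,b)+\mathcal E$ has a unique critical point near the base point. It depends smoothly on $(S,\theta)$.

Choose $\theta$ so as to maximize the critical value. The gradient of $L_S$ is then a multiple of $(0,i\zeta x_0',0,0)$. Since $L_S$ is invariant under rotations of $\zeta$, the gradient is also orthogonal to the generator of these rotations, so it vanishes. We have found a critical point of $L_S$.

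It suffices to prove the theorem along a subsequence of any sequence $S\to S_0$. We may therefore assume that the chosen angles converge to some $\theta$. All limits below are taken along this subsequence.

The boundary values of $(x,y,\xi,\beta)$ lie in the real-analytic manifold
\[
\{(x,y,2\mu\,\partial_xr_S,2\mu\,\partial_yr_S):r_S(x,y)=0,\ \mu>0\}\subset\C^4 .
\]
For $S=S_0$ its equations are $\beta>0$, $\Re y=\Phi$ and $\xi=-2\beta\Phi_x$. It is maximally totally real because $\Phi_{x\bar x}\ne0$, and it depends analytically on $S$. By the reflection principle, $(x,y,\xi,\beta)$ extends to a collar of fixed width, and the extensions converge.

After shrinking $M^+$, we can use $x$ as the variable. We obtain annuli $M_S\to M$ and holomorphic functions $\gamma_S\to i\theta$ and $\beta_S\to b$ on $M^+$. The Green functions $g_S$ of $M_S$ with poles on $X$ extend to $M^+$, and $g_S-g\to0$ uniformly. Put $\eta=y-\gamma_S(x)$ and $\mathcal C_S=\{x\in M_S,\ \eta=0\}$. On $\partial\mathcal C_S$ we have $r_S=0$ and, by \eqref{stat},
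\begin{equation}\label{tang}
d\bigl(g_S+\Re(\beta_S\eta)\bigr)=\mu\,dr_S .
\end{equation}
By the maximum principle, $\Pi$ maps $\mathcal C_S$ properly into $\Omega_S$, and $G^S\circ\Pi\le g_S$ on $\mathcal C_S$.

\medskip\noindent{\it Step 4. A barrier.}
We first bound $G$ from below. Near $\partial M$ we have $g^2\le Cf$, and elsewhere $|g|\le Cf$. So $h+(t+s)g-Cs^2\le\rho$ on $M^+$ for small real $s$, with a suitable $C$. Near $\partial M^+$ this function is less than $u_{t+s}$, which is close to $\rho$ there. Gluing it to $u_{t+s}$ shows that it is at most $u_{t+s}$ throughout. Hence, at points of the ball,
\[
G\circ\Pi\ge V_{t+s}\circ\Pi\ge g+\frac{\Re y-Cs^2}{1+t+s}.
\]
Taking $s=-\eps\Re y$ with $\eps>0$ small and fixed, we find $c,\eta_0>0$ such that
\begin{equation}\label{lower}
G\circ\Pi\ge g+b\Re y+8c(\Re y)^2\qquad\text{for }|\Re y|\le2\eta_0 .
\end{equation}

Let $U=\{x\in\overline{M^+},\ |y-i\theta|\le\eta_0\}$. We take $\eta_0<\pi/q$, so that $\Pi$ is injective and locally biholomorphic on the part of $U$ where $x\notin X$. We also take $\eta_0$ so small that $r_{S_0}>0$ on the part where $x\in\partial M^+$, and that $d\Phi\ne0$ wherever $r_{S_0}=0$ in $U$. Define
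\begin{gather*}
W(x,\eta)=8c(\Re\eta)^2+c(|x|^2-2)|\eta|^2,\\
\psi_S=g_S+\Re(\beta_S\eta)+W(x,\eta).
\end{gather*}
The Levi matrix of $W$ in the coordinates $(x,\eta)$ has positive diagonal entry $c(2+|x|^2)$ and determinant $2c^2|\eta|^2$. So $\psi_S$ is plurisubharmonic, and strictly so where $\eta\ne0$. Let $\psi$ be the limit of $\psi_S$. By \eqref{lower},
\begin{equation}\label{slack}
\psi\le G\circ\Pi-c|y-i\theta|^2
\end{equation}
at points of the ball. We claim that $\psi_S\le G^S\circ\Pi$ on $U\cap\Pi^{-1}(\Omega_S)$.

First, $\psi_S\le0$ on $U\cap\{r_S=0\}$. Parametrize this hypersurface by $\eta$ and the projection of $x$ to $\partial M$. In these coordinates $\psi_S\to\psi$ in $C^2$, and $\psi\le-c|\eta|^2$ by \eqref{slack}. By \eqref{tang}, both functions vanish with their first derivatives at $\eta=0$. Thus $\psi_S\le(-c+o(1))|\eta|^2$.

Next, extend $G$ by $0$ outside $\B^2$. Then $G^S\ge G-o(1)$ uniformly on $\Omega_S$. Indeed, $\Omega_S\subset(1+\eps)\B^2$ with $\eps\to0$. The sum $\Sigma$ of the three one-pole Green functions of this larger ball is at least $-\delta$ on $\partial\B^2$, with $\delta\to0$. The function equal to $\max(G-\delta,\Sigma)$ in $\B^2$, and to $\Sigma$ outside, is a competitor for $G^S$.

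Together with \eqref{slack} and the continuity of $\psi$ near the sphere, this gives $\psi_S<G^S\circ\Pi$ at the points of $\Pi^{-1}(\Omega_S)$ where $|y-i\theta|=\eta_0$ and $x\notin X$. Consider the function equal to $\max(G^S,\psi_S\circ\Pi^{-1})$ on $\Pi(U)\cap\Omega_S$ and to $G^S$ elsewhere. It is plurisubharmonic off $S_0$, it has logarithmic poles on $S_0$, and its upper limit at $\partial\Omega_S$ is nonpositive. It is thus a competitor for $G^S$, which proves the claim. In particular $G^S\circ\Pi=\psi_S=g_S$ on $\mathcal C_S$.

\medskip\noindent{\it Step 5. Conclusion.}
Let $p\in\Pi(\mathcal C_S)\setminus S_0$, and let $\varphi$ be extremal at $p$ in $\Omega_S$. Near $0$ we have $\psi_S\circ\Pi^{-1}\circ\varphi\le\log|B_\varphi|$, with equality at $0$. So the left side is harmonic near $0$. Since $\psi_S$ is strictly plurisubharmonic where $\eta\ne0$, the map $\varphi$ sends a neighborhood of $0$ into the closed curve $\Pi(\mathcal C_S)$. It therefore sends all of $\D$ into this curve.

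The annulus $M_S$ is the normalization of the curve, so $\varphi$ lifts to $\tilde\varphi:\D\to M_S$. We have $g_S\circ\tilde\varphi\le\log|B_\varphi|$, with equality at $0$ and hence everywhere. As in the proof of Proposition \ref{leaf}(b), $\tilde\varphi$ takes each value in $X$ infinitely often, since otherwise $M_S$ would be simply connected. So $\varphi$ passes infinitely many times through each pole. Applying $T_S$ completes the proof of Theorem \ref{main}(a). \qed

\end{document}
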